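\documentclass[11pt,envcountsect,envcountsame]{llncs}

\usepackage{a4wide,amsmath,amssymb,enumerate}

\newcommand{\mcA}{{\mathcal{A}}}
\newcommand{\mcB}{{\mathcal{B}}}
\newcommand{\FOMC}{\mathrm{FOMC}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\rest}{\mathord\restriction}

\begin{document}

\title{Automatic structures of bounded degree:\\
  a short proof of the sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Kuske and Lohrey showed that {\sf 2EXPSPACE} is the exact worst-case
  complexity of the first-order theory of a string automatic structure
  of bounded degree. They obtained corresponding results for tree
  automatic structures and for polynomial growth, as well as uniform
  upper bounds. We give a shorter and more elementary proof. All four
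  lower bounds come from one construction, in which repeatedly erasing
  every second mark replaces binary counters. The upper bounds need
  neither Gaifman's theorem nor the theory of finite-valued transducers.
\end{abstract}

\section{Introduction}

A structure is \emph{string automatic} if its elements can be named by
strings so that synchronous finite automata recognize its universe and
its relations. The notion is due to Hodgson~\cite{Hod82} and to
Khoussainov and Nerode~\cite{KhoN95}; Blumensath~\cite{Blu99} extended it
to trees. The closure properties of automata make the first-order theory
of such a structure decidable, though in general not in elementary
time~\cite{BluG00}. Lohrey~\cite{Loh03} found that the complexity is
elementary if the Gaifman graph has bounded degree, and Kuske and
Lohrey~\cite{KusL11} determined it exactly. Durand-Gasselin and
Habermehl~\cite{DurH12} later proved that, for strings, the standard
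automata construction takes only triply exponential time on these
structures. This does not give the sharp space bound, and we know of no
proof of the sharp bounds other than the original one.

The subject of this paper is the main result of~\cite{KusL11}. In its
third part, a presentation of the structure is part of the input.

\begin{theorem}[Kuske and Lohrey]\label{T-main}
  \begin{enumerate}[(1)]
  \item The first-order theory of an automatic structure of bounded
    degree belongs to the following class:
    \begin{center}
      \begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c}
        & arbitrary growth & polynomial growth\\ \hline
        string automatic & {\sf 2EXPSPACE} & {\sf EXPSPACE}\\
        tree automatic & {\sf 3EXPTIME} & {\sf 2EXPTIME}
      \end{tabular}
    \end{center}
  \item For each of the four entries, some fixed structure of that kind
    has a theory that is complete for the class. In the last column,
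    linear growth suffices.
  \item First-order model checking for presentations of bounded degree
    is {\sf 2EXPSPACE}-complete for injective string automatic
    presentations. It is in {\sf 3EXPSPACE} for arbitrary string
    automatic ones and in {\sf 4EXPTIME} for injective tree automatic
    ones.
  \end{enumerate}
\end{theorem}

We prove all of this from textbook facts on automata and Turing machines.
The simplifications are the following.
\begin{itemize}
\item The {\sf 2EXPSPACE} lower bound in~\cite{KusL11} attaches a binary
  address to every tape cell. It then needs three mechanisms: one to
  verify the addresses, one to select an address, and one to check the
  input. We use a single operation, \emph{erase every second mark}.
  Applied $\ell$ times, it selects a residue class modulo~$2^\ell$, so no
  addresses are needed, and the number $\ell$ itself encodes the input.
  The argument treats strings and trees at once.
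\item For the upper bounds one must check that a given list contains
  \emph{all} neighbors of an element. In~\cite{KusL11} this takes space
  exponential in the degree. We order the neighbors cyclically and check
  consecutive entries, which takes space polynomial in the degree.
\item We can therefore afford a crude estimate of the degree, obtained
  by pumping. It replaces the theorems of Weber~\cite{Web90} and
  Seidl~\cite{Sei92} on finite-valued transducers. Gaifman's
  theorem~\cite{Gai82} and the existence of injective tree automatic
  presentations~\cite{ColL07} are not used either.
\end{itemize}

Several ideas are borrowed. From~\cite{KusL11} we keep the plan of
evaluating quantifiers on isomorphism types of spheres and testing these
types with automata. We also keep, in the lower bounds, the universal
branching over tape positions and the shifting of one track against
another. Lemma~\ref{L-extension} is a standard locality argument
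(cf.~\cite{FagSV95,HelLN99}), and the pumping pattern in
Lemma~\ref{L-degree} is a variant of Weber's criteria~\cite{Web90}.
Crossing off every second symbol is the classroom method for recognizing
powers of two; Haase and Pi\'orkowski~\cite{HaaP26} use related ruler
patterns in a lower bound without degree restriction. Encoding an input
by the size of the workspace is familiar from tiling
problems~\cite{GotI09}, recording a history to gain injectivity from
reversible computation~\cite{Ben73}, and short formulas for long paths
from~\cite{StoM73}.

\section{Preliminaries}

Put $\exp(0,x)=x$ and $\exp(k+1,x)=2^{\exp(k,x)}$. The classes
$k${\sf EXPSPACE} and $k${\sf EXPTIME} are given by the space and time
bounds $\exp(k,n^{O(1)})$. We use Savitch's theorem and the fact that
alternating space $\exp(k,n^{O(1)})$ equals
$(k+1)${\sf EXPTIME}~\cite{ChaKS81}. Reductions run in polynomial time.

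\subsection{Tree and string automata}

A \emph{tree} over an alphabet $\Gamma$ is a $\Gamma$-labeling of a finite,
nonempty, prefix-closed subset of $\{0,1\}^*$ that contains $u0$ whenever
it contains~$u1$. A \emph{string} is a tree without branching. Automata
are nondeterministic and work top-down, with transitions $(q,a)$,
$(q,a,p)$ and $(q,a,p,p')$ for nodes with zero, one and two children.
\emph{String automata} have no transitions of the last kind. When we deal
with string automata, all trees are understood to be strings.

The \emph{convolution} $t_1\otimes\dots\otimes t_m$ is obtained by padding
the trees $t_i$ with nodes labeled~$\$$ to the union of their domains and
superimposing them as $m$ tracks. A relation is \emph{automatic} if an
automaton accepts the convolutions of its tuples. Automata for the union
or intersection of two such relations, and for a projection, can be
computed in polynomial time. Complementation takes exponential time.
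Emptiness is in {\sf NL} for string automata and in {\sf P} for tree
automata (see~\cite{tata07}). With one extra state, an automaton can be
made to ignore additional padding nodes $(\$,\dots,\$)$, and we assume
that this has been done.

Fix a linear order on $\Gamma\cup\{\$\}$. For trees $s\ne t$, let $s<t$ if
$s$ has the smaller label at the lexicographically first node of
$s\otimes t$ where the tracks differ. This is a linear order. It is
recognized by an automaton of size $|\Gamma|^{O(1)}$ that guesses this node.

\subsection{Structures and first-order logic}

Signatures are finite and relational. For a structure $\mcA$, let $E(a,b)$
mean that $a=b$ or that $a$ and $b$ occur together in a tuple of some
relation. Thus $E$ is the \emph{Gaifman graph} with all loops added. The
\emph{sphere} $S(r,\bar a)$ consists of the elements at $E$-distance at
most $r$ from some entry of the tuple~$\bar a$. The \emph{growth function}
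is $g(r)=\sup_a|S(r,a)|$. The structure has \emph{bounded degree} if $g(1)$
is finite, and then $g(r)\le g(1)^r$. It has \emph{polynomial} or
\emph{linear growth} if $g$ is bounded by a polynomial or a linear function.

\subsection{Structures from automata}

An \emph{automatic presentation} $P$ consists of automata for a set $U$ of
trees, for finitely many relations on~$U$, and for a congruence of the
resulting structure. It presents the quotient $\mcA(P)$, and it is
\emph{injective} if the congruence is equality. We write $|P|$ for the
length of its encoding and $m\le|P|$ for its largest arity. By the closure
properties above, every formula defines an automatic relation on~$U$.

The relation $E$ is a union of the congruence and of projections of the
given relations. So an automaton for it can be computed in polynomial
time, and \emph{we assume that $E$ belongs to the signature}. This does
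not change the Gaifman graph.

Let $\mathsf{SAb}$ be the class of string automatic presentations of
structures of bounded degree, $\mathsf{iSAb}$ its subclass of injective
presentations, and $\mathsf{iTAb}$ the analogue of $\mathsf{iSAb}$ for trees.
The \emph{model checking problem} $\FOMC(\mathsf C)$ is the set of pairs
$(P,\varphi)$ with $P\in\mathsf C$ and $\mcA(P)\models\varphi$.

The next lemma is needed only for part~(3) of Theorem~\ref{T-main}.

\begin{lemma}\label{L-degree}
  Let $P$ be injective, and let its automaton for $E$ have $n$ states and
  at most $D\ge2$ transitions. Put $B=D^{4^n+1}$ for strings and
  $B=D^{2^{4^n+1}}$ for trees. If $\mcA(P)$ has bounded degree, then
  $g(1)\le B$.
\end{lemma}

\begin{proof}
  For padded trees $s,t$ with the same domain, call $s$ an \emph{output}
  of $t$ if the automaton accepts $t\otimes s$. The outputs of a padded
  element $a$ represent distinct elements of $S(1,a)$, and with enough
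  padding they represent all of them. Hence $g(1)$ is the largest number
  of outputs of any tree. Fix $t$ with a nonempty set $O_0$ of outputs.

  We construct a path $u_0,u_1,\dots$ from the root of $t$ to a leaf, and
  nonempty sets $O_0\supseteq O_1\supseteq\cdots$, where $O_i$ consists of
  \emph{all} outputs with certain prescribed labels outside the subtree
  at~$u_i$. Given $O_i$, choose a transition that occurs at $u_i$ in
  accepting runs for at least $|O_i|/D$ members of~$O_i$, and prescribe its
  output label at~$u_i$. If $u_i$ is a leaf, then $|O_i|\le D$. If $u_i$ has
  one child, we move there and get $|O_i|\le D|O_{i+1}|$. If it has two, let
  these members show $c_0$ and $c_1$ different subtrees at the two
  children, so that $|O_i|\le Dc_0c_1$. The runs share their transition
  at~$u_i$, so these subtrees can be combined freely. We move to the child
  with the larger count and prescribe one of the subtrees at the other
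  child. Then $|O_i|\le D|O_{i+1}|^2$.

  If $k$ of the inclusions $O_i\supseteq O_{i+1}$ are strict, it follows
  that $|O_0|\le D^{k+1}$ for strings and $|O_0|\le D^{2^{k+1}}$ for trees.
  It remains to show $k\le4^n$.

  Let $X_i$ be the set of states that can be reached at $u_i$ by reading
  $t$ outside the subtree at~$u_i$ with the prescribed output. Let $Y_i$ be
  the set of states from which this subtree is accepted with some output.
  If $k>4^n$, there are $i<j$ with $O_i\ne O_j$ and
  $(X_i,Y_i)=(X_j,Y_j)=:(X,Y)$. Let $C$ be the subtree of $t$ at~$u_i$ with
  the subtree at~$u_j$ cut out. On~$C$, the members of $O_j$ have a common
  labeling~$y$, and a member of $O_i\setminus O_j$ has a labeling $y'\ne y$.
  When $C$ is read,
  \begin{itemize}
  \item every state in $X$ is reached from a state in $X$ with output~$y$,
  \item some state in $X$ leads to a state in $Y$ with output~$y'$, and
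  \item every state in $Y$ leads to a state in $Y$ with some output.
  \end{itemize}
  Replace $C$ by $h$ stacked copies. For each $p<h$, the new tree has an
  output that is $y$ on the first $p$ copies and $y'$ on the next one.
  These $h$ outputs are distinct. As $h$ is arbitrary, the degree is
  unbounded, a contradiction.\qed
\end{proof}

\section{Upper bounds}

We evaluate a sentence one quantifier at a time. Of the elements chosen so
far, we remember only the isomorphism type of a sphere around them.

\subsection{Types of spheres}

The \emph{$r$-type} $\tp_r(\bar a)$ of a tuple $\bar a$ in $\mcA$ is the
isomorphism class of $(\mcA\rest S(r,\bar a),\bar a)$.

\begin{lemma}\label{L-extension}
  Let $\mcA$ have bounded degree and let
  $\tp_{3r+1}(\bar a)=\tp_{3r+1}(\bar b)$. Then for every $a$ there is $b$
  with $\tp_r(\bar a,a)=\tp_r(\bar b,b)$.
\end{lemma}

\begin{proof}
  Let $h$ be an isomorphism witnessing the hypothesis. It preserves~$E$.
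  Hence it maps $X=S(2r+1,\bar a)$ onto $Y=S(2r+1,\bar b)$, and $S(r,c)$
  onto $S(r,h(c))$ for each $c\in X$. If $a\in X$, take $b=h(a)$.

  If $a\notin X$, start at $a$ and apply $h^{-1}$ as long as the current
  element is in~$Y$. No element repeats, because $h^{-1}\colon Y\to X$ is
  injective and $a\notin X$. Since $Y$ is finite, we stop at some
  $b\notin Y$, and $\tp_r(b)=\tp_r(a)$. The spheres $S(r,\bar a)$ and
  $S(r,a)$ are disjoint and no edge joins them, and the same holds for
  $S(r,\bar b)$ and $S(r,b)$. So the isomorphisms of the two parts
  combine.\qed
\end{proof}

Let $\nu_j(x,y_1,\dots,y_j)$ be the formula saying that $y_1,\dots,y_j$ list
$S(1,x)$ without repetition. A \emph{constraint} is an atomic formula, a
negated atomic formula, or an instance of some~$\nu_j$. We describe types
by conjunctions of constraints.

An \emph{$r$-candidate} is a finite structure $\sigma=(\mcB,b_1,\dots,b_k)$ in
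which $E$ is reflexive and symmetric and all elements have $E$-distance at
most $r$ from~$\bar b$. Take a variable $z_c$ for each $c\in\mcB$, and let
$\gamma_{r,\sigma}(x_1,\dots,x_k,\bar z)$ be the conjunction of
\begin{itemize}
\item the equations $x_i=z_{b_i}$,
\item all atomic and negated atomic formulas in $\bar z$ that hold in $\mcB$
  when each $z_c$ is read as~$c$, and
\item $\nu_j(z_c,z_{c_1},\dots,z_{c_j})$ for each $c$ at distance less than $r$
  from~$\bar b$, where $c_1,\dots,c_j$ list $S(1,c)$ in~$\mcB$.
\end{itemize}
Then
\begin{equation}\label{E-type}
  \mcA\models\exists\bar z\,\gamma_{r,\sigma}(\bar a,\bar z)
  \quad\Longleftrightarrow\quad \sigma\text{ represents }\tp_r(\bar a)\ .
\end{equation}
Indeed, the first two items say that $c\mapsto z_c$ is an embedding that
sends $\bar b$ to~$\bar a$. By induction on $i\le r$, the third makes it map
$S(i,\bar b)$ onto $S(i,\bar a)$. Conversely, an isomorphism from $\sigma$ to
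$(\mcA\rest S(r,\bar a),\bar a)$ satisfies all the conjuncts.

\subsection{The decision procedure}

We treat two settings together.
\begin{itemize}
\item In the \emph{fixed} setting, $P$ is a fixed presentation of bounded
  degree, not necessarily injective, and $c_P$ is a constant.
\item In the \emph{uniform} setting, $P$ is injective and part of the input,
  and $c_P=2^{|P|^{O(1)}}$.
\end{itemize}
An algorithm has \emph{cost $s$} if it runs in space $s^{O(1)}$ for string
presentations and in time $2^{s^{O(1)}}$ for tree presentations.

\begin{lemma}\label{L-sat}
  Whether a conjunction $\gamma$ of constraints is satisfiable in $\mcA(P)$
  can be decided with cost $s=|\gamma|+c_P$.
\end{lemma}

\begin{proof}
  We first provide an automaton of size at most $c_P$ for each conjunct. In
  the fixed setting, $\nu_j$ is unsatisfiable for $j>g(1)$. So, up to
  renaming of variables, a fixed finite list of automata suffices.

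  In the uniform setting, atomic formulas and their negations need at most
  one complementation. So does the formula
  \begin{align*}
    \nxt(x,y,z)\ =\ {}& E(x,y)\land E(x,z)\land{}\\
     &\neg\exists v\,\bigl(E(x,v)\land
       (y<v<z\ \lor\ z\le y<v\ \lor\ v<z\le y)\bigr)\ .
  \end{align*}
  It says that $z$ follows $y$ in the cyclic order that $<$ induces on
  $S(1,x)$. Hence $\nu_j(x,y_1,\dots,y_j)$ holds if and only if the $y_i$ are
  distinct and, after a suitable permutation of them,
  \[
    \nxt(x,y_1,y_2)\land\dots\land\nxt(x,y_{j-1},y_j)\land\nxt(x,y_j,y_1)\ .
  \]
  We replace each $\nu_j$ accordingly and try all permutations in turn.

  Now take one track for each variable. Run in parallel the automata for
  all conjuncts and, on each track, the automaton for~$U$. This product
  accepts some tree if and only if the conjunction is satisfiable. Its
  states and letters have $s^{O(1)}$ bits, and its transitions can be
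  checked in time $s^{O(1)}$. For strings we search for an accepting run on
  the fly and apply Savitch's theorem. For trees we build the product and
  test it for emptiness.\qed
\end{proof}

\begin{proposition}\label{P-upper}
  Given a sentence $\varphi=Q_1x_1\cdots Q_dx_d\,\psi$ with $\psi$
  quantifier-free, and a number $N\ge d\cdot g(3^d)$, one can decide
  $\mcA(P)\models\varphi$ with cost $s=|\varphi|+N^m+c_P$.
\end{proposition}

\begin{proof}
  Put $r_d=0$ and $r_k=3r_{k+1}+1$, so that $r_k\le3^d$ for $0\le k\le d$. We
  give a recursive procedure that receives a representative $\sigma$ of
  $\tp_{r_k}(a_1,\dots,a_k)$ and returns the truth value of
  $Q_{k+1}x_{k+1}\cdots Q_dx_d\,\psi$ at $\bar a=(a_1,\dots,a_k)$. The initial
  call has $k=0$ and $\sigma$ empty.

  If $k=d$, evaluate $\psi$ in~$\sigma$. Otherwise, run through all
  $r_{k+1}$-candidates $\tau$ with $k+1$ distinguished elements and universe
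  contained in $\{1,\dots,N\}$. Use Lemma~\ref{L-sat} to select those for
  which
  \[
    \gamma_{r_k,\sigma}(x_1,\dots,x_k,\bar z)\ \land\
    \gamma_{r_{k+1},\tau}(x_1,\dots,x_{k+1},\bar z')
  \]
  is satisfiable, where $\bar z$ and $\bar z'$ are disjoint. By
  (\ref{E-type}) and the choice of~$N$, the selected candidates represent
  exactly the types $\tp_{r_{k+1}}(\bar b,b)$ with
  $\tp_{r_k}(\bar b)=\tp_{r_k}(\bar a)$. By Lemma~\ref{L-extension}, these are
  exactly the types $\tp_{r_{k+1}}(\bar a,a)$ with $a\in\mcA(P)$. Call the
  procedure on each of them. Return the disjunction of the answers if
  $Q_{k+1}=\exists$, and their conjunction if $Q_{k+1}=\forall$.

  Each candidate and each conjunction has size $s^{O(1)}$, and the recursion
  has depth $d\le s$. So the stack takes space $s^{O(1)}$, and there are at
  most $2^{s^{O(1)}}$ satisfiability tests.\qed
\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{T-main}]
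  Bring $\varphi$ into prenex form; it has $d\le|\varphi|$ quantifiers. For
  a fixed presentation, $m$ is constant and $N=d\cdot g(1)^{3^d}$ is doubly
  exponential in~$|\varphi|$. Under polynomial growth we can take
  $N=2^{O(d)}$. Proposition~\ref{P-upper} now gives all four entries of~(1).

  For (3), we first check that $P$ is a presentation and, where required,
  that it is injective. These conditions are inclusions between automata of
  at most exponential size, so doubly exponential time suffices. Let $P$ be
  injective and let $B$ be as in Lemma~\ref{L-degree}. The degree is bounded
  if and only if
  \[
    \bigwedge_{0\le i\le B}E(x,y_i)\ \land\bigwedge_{0\le i<j\le B}y_i\ne y_j
  \]
  is unsatisfiable, which we test by Lemma~\ref{L-sat}. If so, we apply
  Proposition~\ref{P-upper} with $N=d\cdot B^{3^d}$. The total cost is doubly
  exponential for strings and triply exponential for trees. Thus
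  $\FOMC(\mathsf{iSAb})\in\mathsf{2EXPSPACE}$ and
  $\FOMC(\mathsf{iTAb})\in\mathsf{4EXPTIME}$.

  Finally, a string presentation becomes injective if we keep only the
  length-lexicographically least string of each congruence
  class~\cite{KhoN95}. This takes one complementation and, for each
  relation, at most $m$ intersections, so the size grows to at most
  $2^{|P|^{O(1)}}$. Hence $\FOMC(\mathsf{SAb})\in\mathsf{3EXPSPACE}$.\qed
\end{proof}

\section{Lower bounds}

Fix $e\in\{1,2\}$. The value $e=1$ will give linear growth, and $e=2$ will
give the first column of the table. Let $L\subseteq\{0,1\}^+$ be accepted in
space $\exp(e,n)$, by a deterministic machine in the string case and by an
alternating machine in the tree case. By padding, we can choose $L$ complete
for $e${\sf EXPSPACE} and $(e+1)${\sf EXPTIME}, respectively.

For an input $w$, let $\ell$ be the number with binary expansion $1w$, and put
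\[
  W=\ell\quad\text{if }e=1,\qquad\qquad W=2^\ell\quad\text{if }e=2\ .
\]
Then $W\ge\exp(e,|w|)$, and $W$ determines~$w$. So there is a fixed machine
$M$ that accepts a blank tape of $W$ cells, with marked ends, if and only if
$w\in L$. It counts the cells, recovers~$w$, and simulates the machine
for~$L$ within these cells.

We write a configuration of $M$ with one letter per cell, storing the state
in the scanned cell. Exactly its last letter carries the right end marker.
A configuration is accepting, existential or universal, and initial ones are
not accepting. The two possible moves are given by length-preserving
automatic relations $\vdash_0$ and~$\vdash_1$. If $M$ is deterministic, there
are no universal configurations, and all trees below are strings.

We reduce in three steps: to a condition on nodes at distance~$W$, then to a
condition on $\ell$ relabelings, and then to a first-order sentence.

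Consider trees with two tracks, $\old$ and $\new$, whose letters are
configuration letters or a fresh symbol~$\bot$. Such a tree is
\emph{$W$-delayed} if $\old(v)=\bot$ for all nodes $v$ of depth less
than~$W$, and $\old(v)=\new(u)$ whenever $u$ is the ancestor $W$ levels
above~$v$.

\begin{lemma}\label{L-delay}
  There is a regular set $H$, independent of~$w$, that contains a
  $W$-delayed tree if and only if $w\in L$.
\end{lemma}

\begin{proof}
  The trees in $H$ are composed of \emph{blocks}. A block is a chain of
  nodes with a word $c'$ on the old track and a configuration $c$ on the new
  track. Child blocks are attached to its last node. We require the
  following.
  \begin{itemize}
  \item In the top block, $c'\in\bot^+$ and $c$ is an initial configuration
    with blank tape, of any length. In every other block, $c'\vdash_0c$ or
    $c'\vdash_1c$.
  \item A block has no child block if $c$ is accepting, and one if $c$ is
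    existential. If $c$ is universal it has two, a $\vdash_0$-move and a
    $\vdash_1$-move.
  \end{itemize}
  An automaton can check these rules. An accepting computation tree on $W$
  cells yields a $W$-delayed tree in~$H$: pair each configuration with that
  of its parent, and the initial one with~$\bot^W$.

  Conversely, let $t\in H$ be $W$-delayed. The top block has a child block.
  On the old track, $\bot$ occurs exactly in the top block and exactly at
  depths less than~$W$, so this block has length~$W$. Suppose that a block
  of length $W$ has new track $c$ and that a child block has old track~$c'$.
  By the delay condition, one of $c,c'$ is a prefix of the other. Both end
  at their only right end marker, so $c'=c$. By induction, the new tracks
  form an accepting computation tree on $W$ cells.\qed
\end{proof}

A \emph{relabeling} is a map on the trees over an alphabet $\Sigma$ that keeps
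the domain and computes each label, by a deterministic finite automaton, from
the labels on the path from the root to that node (inclusive).

\begin{lemma}\label{L-sieve}
  There are regular sets $H,K$ and a set $F$ of $e$ relabelings, all
  independent of~$w$, such that $w\in L$ if and only if
  \begin{equation}\label{E-sieve}
    \exists t\in H\ \ \forall f_1,\dots,f_\ell\in F:\quad
    f_\ell(\cdots f_1(t)\cdots)\in K\ .
  \end{equation}
\end{lemma}

\begin{proof}
  Take $H$ from Lemma~\ref{L-delay}. We choose $F$ and $K$ so that the
  universal statement in (\ref{E-sieve}) says that $t$ is $W$-delayed.

  For $e=1$, the only relabeling moves the new track down one level and
  writes $\bot$ on this track at the root. The set $K$ consists of the trees
  whose two tracks agree.

  For $e=2$, add a third track that marks nodes, and let all nodes of the
  trees in $H$ be marked. Let $F=\{s_0,s_1\}$, where $s_b$ keeps the mark of a
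  node if its number of marked proper ancestors is congruent to $b$
  modulo~$2$, and erases it otherwise. If the marked depths are those
  congruent to $p$ modulo~$2^i$, where $0\le p<2^i$, then after $s_b$ they are
  those congruent to $p+b2^i$ modulo~$2^{i+1}$. Hence the $2^\ell$ sequences
  of $\ell$ relabelings select precisely the residue classes of depths
  modulo~$W=2^\ell$. Let $K$ require, for every marked node~$v$, that
  $\old(v)=\new(u)$ for the nearest marked proper ancestor~$u$, and
  $\old(v)=\bot$ if there is none. This regular condition is the delay
  condition for the selected class.\qed
\end{proof}

A relabeling may map unboundedly many trees to the same tree. To obtain
bounded degree, we let every node remember its earlier labels.

\begin{theorem}\label{T-lower}
  There is an injectively presented automatic structure $\mcA$ of bounded
  degree such that $L$ reduces to its first-order theory. It is string
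  automatic if $M$ is deterministic, and it has linear growth if $e=1$.
\end{theorem}

\begin{proof}
  Take $H,K,F$ from Lemma~\ref{L-sieve}, over the alphabet~$\Sigma$. Let
  $\overline\Sigma$ be a disjoint copy of~$\Sigma$ and $\Box$ a new symbol. The
  universe $U$ consists of the trees obtained from a tree $t$ over $\Sigma$ by
  replacing each node, labeled $a$ say, by a chain $a\rho$ with some
  \emph{register} $\rho\in(\overline\Sigma\cup\{\Box\})^*$. Let $\pi$ delete the
  registers, giving back~$t$. The sets $U$, $\hat H=\pi^{-1}(H)$ and
  $\hat K=\pi^{-1}(K)$ are regular.

  For $f\in F$ we define a partial map $\hat f$ on~$U$. It applies to a tree
  if all its registers end in~$\Box$, and it rewrites every chain by
  \[
    a\,\rho\,\Box\ \longmapsto\ a'\,\overline a\,\rho\ ,
  \]
  where $a'$ is the label that $f$ gives to this node of~$t$. The map $\hat f$
  keeps the domain and is automatic: an automaton simulates $f$ on the
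  letters from~$\Sigma$ and checks a shift by one position within each chain.
  It is injective, since $a$ and $\rho$ can be read off the result. Moreover,
  $\pi(\hat f(x))=f(\pi(x))$ whenever $\hat f(x)$ is defined.

  Let $R$ be the union of the graphs of the maps $\hat f$, and let
  $\mcA=(U,R,\hat H,\hat K)$. Every element has at most $e$ successors and $e$
  predecessors. So the degree is bounded, and $g(r)\le2r+1$ if $e=1$.

  A composition of $\ell$ maps $\hat f$ is defined at $x$ if and only if all
  registers of $x$ end in~$\Box^\ell$. This does not depend on the maps chosen,
  and every tree $t$ can be given such registers. Therefore (\ref{E-sieve})
  holds if and only if
  \[
    \mcA\models\exists x\,\Bigl(\hat H(x)\ \land\ \exists y\,R^\ell(x,y)\ \land\
      \forall y\,\bigl(R^\ell(x,y)\to\hat K(y)\bigr)\Bigr)\ .
  \]
  Here the $\ell$-fold composition $R^\ell$ is expressed by $R^1=R$ and
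  \begin{align*}
    R^{j+1}(x,y)&=\exists z\,\bigl(R(x,z)\land R^j(z,y)\bigr)
      \qquad\text{for even }j,\\
    R^{2j}(x,y)&=\exists z\,\forall u\,\forall v\,\Bigl(
      \bigl((u=x\land v=z)\lor(u=z\land v=y)\bigr)\to R^j(u,v)\Bigr)\ .
  \end{align*}
  This takes $O(\log\ell)=O(|w|)$ steps, each adding a bounded number of
  symbols. So the sentence is computable from $w$ in polynomial time.\qed
\end{proof}

The two values of $e$ and the two kinds of machine give part~(2) of
Theorem~\ref{T-main}. The deterministic case with $e=2$ also gives the
hardness in part~(3). This completes the proof.

\section{Concluding remarks and open problems}

Proposition~\ref{P-upper} yields more if sharper degree bounds are supplied.
Kuske and Lohrey~\cite{KusL11} deduce from~\cite{Web90,Sei92} that the degree
is at most $\exp(2,|P|^{O(1)})$ for every $P$ in $\mathsf{SAb}$ or
$\mathsf{iTAb}$. With a bound of this size in place of~$B$, the cost in
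Section~3 is doubly exponential for both classes, even after a string
presentation has been made injective. Together with Theorem~\ref{T-lower},
this shows that $\FOMC(\mathsf{SAb})$ is {\sf 2EXPSPACE}-complete and that
$\FOMC(\mathsf{iTAb})$ is {\sf 3EXPTIME}-complete. In particular, the latter
problem is not {\sf 4EXPTIME}-hard, which answers a question in the arXiv
version of~\cite{KusL11}. The proof of Theorem~\ref{T-main} does not depend on
this remark.

We do not know whether these sharper degree bounds have a proof as short as
that of Lemma~\ref{L-degree}. We also leave open the exact complexity of model
checking for non-injective tree automatic presentations of bounded degree.

\end{document}
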